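\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\red}{red}

\def\field{\mathbb{K}}
\def\N{\mathbb{N}}
\def\sys{\mathcal{L}}

\begin{document}

\title{A short proof of the reduction theorem\\for linear systems in $\mathbb P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The reduction theorem of Dumnicki and Jarnicki bounds the dimension of a
linear system of plane curves with general multiple points by that of a system
with one point fewer and a smaller set of monomials. We give a one-page proof,
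based on the fact that a non-zero polynomial with $s$ terms is not divisible by
$(x-1)^s$. The same argument removes the reducibility assumption from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\field$ of characteristic zero and write $\N$ and $\N^*$
for the non-negative and the positive integers. A point
$\alpha=(\alpha_1,\alpha_2)\in\N^2$ stands for the monomial
$X^\alpha=X_1^{\alpha_1}X_2^{\alpha_2}$, and its \textit{degree} is
$|\alpha|=\alpha_1+\alpha_2$.

\begin{definition}
For a finite set $D\subset\N^2$ let $V_D$ be the span of the monomials
$X^\alpha$, $\alpha\in D$. Given $m_1,\dots,m_r\in\N$ and
$p_1,\dots,p_r\in\field^2$, denote by $\sys_D(m_1p_1,\dots,m_rp_r)$ the space of
those $f\in V_D$ whose derivatives of order less than $m_i$ vanish at $p_i$ for
every $i$. The \textit{system} $\sys_D(m_1,\dots,m_r)$ has \textit{dimension}
$$
\dim\sys_D(m_1,\dots,m_r):=\min_{p_1,\dots,p_r\in\field^2}
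\dim_\field\sys_D(m_1p_1,\dots,m_rp_r)-1 .
$$
When $D=\{\alpha\mid|\alpha|\leq d\}$ we write $\sys_d$ in place of $\sys_D$.
\end{definition}

A point of multiplicity $m$ gives $\binom{m+1}{2}$ linear equations, so the
following number is a lower bound for the dimension.

\begin{definition}
The \textit{expected dimension} of $L=\sys_D(m_1,\dots,m_r)$ is
$$
\edim L:=\max\bigg\{\#D-\sum_{i=1}^r\binom{m_i+1}{2},\,0\bigg\}-1 .
$$
The system is \textit{non-special} if $\dim L=\edim L$, and \textit{special} if not.
\end{definition}

\section{The Hirschowitz--Harbourne Conjecture and reductions}

The Hirschowitz--Harbourne Conjecture predicts that $\sys_d(m_1,\dots,m_r)$ is
special exactly when it is non-empty and has a multiple $-1$-curve in its base
locus. It was proved by Yang \cite{Yang} for multiplicities at most $7$, by
Dumnicki and Jarnicki \cite{DJ} for multiplicities at most $11$, and by Dumnicki
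\cite{Dum42} for equal multiplicities at most $42$. All three proofs use a computer.

Our subject is the main theorem of \cite{DJ} (Theorem 14 there, Theorem
\ref{main} below), which trades a base point for a set of monomials. Its proof is
sketched in \cite{DJ}, with details in \cite[Sections 2 and 4]{Dum}. It has four
parts: a criterion for the non-speciality of one-point systems, an application of
B\'ezout's Theorem, a long exchange argument showing that the removed set of
monomials is extremal, and a Laplace expansion of the interpolation determinant.
Paul \cite{Paul} gave a more general treatment. He keeps the criterion and the
Laplace expansion, and obtains the extremal property from a general theorem on
lexicographically first sets, followed by a count. We know of no other proof.

The proof in Section \ref{secred} needs none of these four parts. Instead of
comparing sets of $\binom{m+1}{2}$ monomials, it takes a single polynomial with an
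$m$-fold point and locates its lowest monomial. The two tools are old. Lemma
\ref{sparse} is due to Haj\'os \cite{Haj}, and Step 2 is the usual degeneration to
initial terms \cite[Section 15.8]{Eis}. Both are proved below. Such degenerations
were applied to multiple points by Evain \cite{Ev} and by Yang \cite{Yang}, whose
checker game is the closest earlier idea (see Remark \ref{yang}). Interpolation on
sets of lattice points is also the last step in the recent proof of Nagata's
conjecture (see \cite{OAI,Tev}). Our contribution is Step 1, which derives the
reduction rule from Haj\'os's lemma.

The application to multiplicities at most $11$ (\cite[Corollary 26]{DJ}, called
the main result there) has two further ingredients. One is a statement on reducing
large diagrams, for which Section \ref{secbounded} gives a substitute with a smaller
threshold. The other is a computer check of finitely many systems. We neither repeat
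nor replace that check, so this paper does not give a computer-free proof of that
corollary.

\section{Reduction method}\label{secred}

The next two definitions come from \cite{DJ}, except that we index the entries of
a diagram by degree.

\begin{definition}
For $a_0,\dots,a_n\in\N$ with $a_j\leq j+1$, the \textit{diagram}
$(a_0,\dots,a_n)$ is the set
$$
\{(j-k,k)\mid 0\leq j\leq n,\ 0\leq k<a_j\}\subset\N^2 .
$$
It has $a_j$ points of degree $j$. Its points with second coordinate $k$ form its
\textit{$k$-th row}. An initial string $1,2,\dots,a$ is abbreviated to $\overline a$.
\end{definition}

\begin{definition}
Let $G=(a_0,\dots,a_n)$ be a diagram with $a_n>0$, and let $1\leq m\leq n+1$. For
$j=n,n-1,\dots,n-m+1$ in turn, put
$$
v_j:=\begin{cases}
a_j & \text{if } a_j<m,\\
\max\big(\{1,\dots,m\}\setminus\{v_{j+1},\dots,v_n\}\big) & \text{if } a_j\geq m.
\end{cases}
$$
If these $m$ numbers are distinct, $G$ is called \textit{$m$-reducible}. We then put
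$v_j:=0$ for $j\leq n-m$, note that $v_j\leq a_j$ for all $j$, and set
$$
\red_m(G):=(a_0-v_0,\dots,a_n-v_n).
$$
A \textit{weak $m$-reduction} of a diagram $D$ is any diagram $\red_m(G)$, where $G$
is $m$-reducible and arises from $D$ by adding non-negative integers to the last $m$
entries.
\end{definition}

\begin{example}\label{picture}
For $G=(\overline4,3,1)$ and $m=3$ we get $(v_3,v_4,v_5)=(2,3,1)$ and
$\red_3(G)=(\overline3,2)$. In the picture of $G$ below, the last $m-k$ points of the
$k$-th row are crossed out.
$$
\begin{array}{c|cccccc}
k=3 & & & & \bullet & & \\
k=2 & & & \bullet & \bullet & \times & \\
k=1 & & \bullet & \bullet & \times & \times & \\
k=0 & \bullet & \bullet & \bullet & \times & \times & \times \\ \hline
\text{degree } j & 0 & 1 & 2 & 3 & 4 & 5
\end{array}
$$
There are $v_j$ crosses in degree $j$. This reading of the numbers $v_j$ by rows is
the idea of the proof.
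\end{example}

\begin{theorem}[Dumnicki--Jarnicki]\label{main}
For all $m_1,\dots,m_{r-1}\in\N$, $m_r\in\N^*$, every diagram $D$ and every weak
$m_r$-reduction $D'$ of $D$,
$$
\dim\sys_D(m_1,\dots,m_r)\leq\dim\sys_{D'}(m_1,\dots,m_{r-1}).
$$
\end{theorem}

If $\#D-\#D'=\binom{m_r+1}{2}$, the two systems have the same expected dimension, so
the non-speciality of the second implies that of the first.

\begin{lemma}[Haj\'os]\label{sparse}
If $g\in\field[x]$ has at most $s$ terms and is divisible by $(x-1)^s$, then $g=0$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Suppose that $g\neq0$. After
dividing by a power of $x$ we may assume that $g(0)\neq0$. Then $g'$ has at most $s-1$
terms and is divisible by $(x-1)^{s-1}$, so $g'=0$. Thus $g$ is a non-zero constant,
although $g(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m=m_r$ and $D'=\red_m(G)$, where $G=(a_0,\dots,a_n)\supset D$. Since
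$V_D\subset V_G$, it is enough to bound $\dim\sys_G(m_1,\dots,m_r)$. Order the monomials
by degree, and within one degree by the exponent of $X_2$. Let $U=\sys_G(mp)$ for
$p=(1,1)$.

\smallskip\noindent
\textit{Step 1. The lowest monomial of every non-zero $f\in U$ has its exponent in $D'$.}

First observe that, for every $j$,
\begin{equation}\label{count}
\#\{i\geq j\mid a_i>k\}\leq m-k\qquad\text{if } 0\leq k<v_j .
\end{equation}
Indeed, for such an $i$ either $v_i=a_i$, or $v_i$ is the maximum of a set containing
$v_j$. In both cases $k<v_i\leq m$, and these $v_i$ are distinct.

Now let $X_1^{j-b}X_2^b$ be the lowest monomial of $f$. Expand $f(x,xy)$ in two ways:
\begin{equation}\label{expand}
f(x,xy)=\sum_{i=j}^n x^if_i(y)=\sum_{k\geq0}g_k(x)(y-1)^k .
\end{equation}
Here $\deg f_i<a_i$, and $f_j$ is non-zero and divisible by $y^b$. In particular $x^i$
can occur in $g_k$ only if $i\geq j$ and $a_i>k$. Since $f$ lies in the ideal
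$(X_1-1,X_2-1)^m$, the polynomial \eqref{expand} lies in $(x-1,y-1)^m$. Hence
$(x-1)^{m-k}$ divides $g_k$ for $k<m$.

For $k<v_j$ the polynomial $g_k$ has at most $m-k$ terms by \eqref{count}, so $g_k=0$ by
Lemma \ref{sparse}. Therefore $y^b(y-1)^{v_j}$ divides $f_j$. Comparing degrees gives
$b<a_j-v_j$, that is, $(j-b,b)\in D'$.

\smallskip\noindent
\textit{Step 2. Moving the last point to infinity.}

By Gaussian elimination $U$ has a basis $h_1,\dots,h_s$ whose lowest terms are distinct
monomials $X^{\beta_1},\dots,X^{\beta_s}$. By Step 1 they lie in $V_{D'}$. Put $N=n+1$.
On $G$ our order is the one given by the weight $w(\alpha)=N|\alpha|+\alpha_2$, so
$$
h_{i,t}:=t^{-w(\beta_i)}\,h_i(t^NX_1,t^{N+1}X_2)
$$
is polynomial in $t$, and $h_{i,0}=X^{\beta_i}$. Rescaling the variables preserves $V_G$.
Thus for $t\neq0$ the $h_{i,t}$ form a basis of $\sys_G(mq_t)$, where
$q_t=(t^{-N},t^{-N-1})$.

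Take any $p_1,\dots,p_{r-1}\in\field^2$. Let $A(t)$ be the matrix whose $i$-th column
lists the derivatives of $h_{i,t}$ of order less than $m_\ell$ at $p_\ell$, for
$\ell=1,\dots,r-1$. Its minors are polynomials in $t$ and $\field$ is infinite, so
$\rank A(t)\geq\rank A(0)$ for some $t\neq0$. For this $t$,
\begin{align*}
\dim_\field\sys_G(m_1p_1,\dots,m_{r-1}p_{r-1},mq_t)
&=\dim_\field\ker A(t)\leq\dim_\field\ker A(0)\\
&\leq\dim_\field\sys_{D'}(m_1p_1,\dots,m_{r-1}p_{r-1}).
\end{align*}
Taking the minimum over $p_1,\dots,p_{r-1}$ proves the theorem.
\end{proof}

\section{Reducing arbitrary diagrams}

Reducibility entered the proof only through \eqref{count}. We can drop it by turning
the picture in Example \ref{picture} into a definition.

\begin{definition}
Let $D=(a_0,\dots,a_n)$ be any diagram and let $m\in\N^*$. For each $k<m$ cross out the
$m-k$ points of highest degree in the $k$-th row (the whole row if it is shorter). Let
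$a_j'$ be the number of remaining points of degree $j$, and put
$\rho_m(D):=(a_0',\dots,a_n')$.
\end{definition}

\begin{theorem}\label{general}
For all $m_1,\dots,m_{r-1}\in\N$, $m\in\N^*$ and every diagram $D$,
$$
\dim\sys_D(m_1,\dots,m_{r-1},m)\leq\dim\sys_{\rho_m(D)}(m_1,\dots,m_{r-1}).
$$
Moreover, $\rho_m(D)$ is contained in every weak $m$-reduction of $D$.
\end{theorem}

\begin{proof}
Take $G=D$ and keep the notation of \eqref{expand}. By Step 2, the inequality will follow
once we show that $b<a_j'$. Suppose that $(y-1)^k$ occurs in the expansion of $f_j$ in
powers of $y-1$. Then $(j-k,k)\in D$, and $x^j$ is the lowest monomial of $g_k$. If $k<m$,
Lemma \ref{sparse} shows that $g_k$ has at least $m-k$ further terms, and they give $m-k$
points of higher degree in the $k$-th row. So $(j-k,k)$ is not crossed out, and the same
is trivially true if $k\geq m$. It follows that the non-zero polynomial $f_j(1-z)$ has at
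most $a_j'$ terms. It is divisible by $(z-1)^b$, so $b<a_j'$, again by Lemma \ref{sparse}.

Now let $G\supset D$ be $m$-reducible. A point that remains in $D$ also remains in $G$, so
$\rho_m(D)\subset\rho_m(G)$. By \eqref{count}, the $v_j$ points $(j-k,k)$ with $k<v_j$ are
crossed out in $G$. Hence $\rho_m(G)\subset\red_m(G)$.
\end{proof}

\begin{example}
The diagram $D=(\overline3,1,1)$ is not $3$-reducible. All its weak $3$-reductions contain
$(1,2)$, so Theorem \ref{main} gives at best $\dim\sys_D(3)\leq2$. On the other hand
$\rho_3(D)=(1,1)$, which gives the true value $\dim\sys_D(3)=1$.
\end{example}

\begin{remark}\label{yang}
Suppose that $D\supset(\overline m)$ and that the monomials of $D$ are closed under taking
divisors. Then $\rho_m(D)$ is the set of free boxes after three moves of Yang's game
\cite[Section 2]{Yang}: place a triangle of checkers at the origin, slide along the rows,
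and slide along the diagonals. For such diagrams the inequality of Theorem \ref{general}
can therefore also be deduced from her computation of the limit of a slide.
\end{remark}

\section{Systems with bounded multiplicity}\label{secbounded}

To treat multiplicities at most $M$, one needs to know that reducing a large diagram wastes
no conditions. In \cite[Theorem 24]{DJ} ``large'' means more than $2M(2M-1)$ points. With
$\rho_m$ the threshold drops to $M(3M+1)/2$, which for $M=11$ is $187$ instead of $462$.
Following \cite{Dum}, we say that a diagram \textit{has at most $M$ steps} if it equals
$(\overline a,c_1,\dots,c_M)$ with $a\geq c_1\geq\dots\geq c_M\geq0$.

\begin{theorem}\label{steps}
Let $1\leq m\leq M$, and let $D$ have at most $M$ steps and more than $M(3M+1)/2$ points.
Then $\rho_m(D)$ has at most $M$ steps and $\#\rho_m(D)=\#D-\binom{m+1}{2}$.
\end{theorem}

\begin{proof}
Since $\#D\leq\binom{a+1}{2}+Ma$, we have $a>M$. The non-empty rows of $D$ are those with
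$k<a$, and the $k$-th one occupies the degrees $k\leq j<e_k$, where
$$
a+M\geq e_0\geq\dots\geq e_{a-1}\geq a .
$$
Crossing out replaces $e_k$ by $e_k':=e_k-\max\{m-k,0\}>k$, so it removes exactly
$\binom{m+1}{2}$ points.

Put $u=\min\{a,e_0',\dots,e_{a-1}'\}$. Then $a_j'=j+1$ for $j<u$. Since
$e_{k+1}'\leq e_k'+1$ and $e_{a-1}'\geq a$, every $j$ with $u\leq j<a$ equals some $e_k'$.
So whenever a row begins in a degree $j\geq u$, another ends in degree $j-1$. This gives
$a_j'\leq a_{j-1}'$ for all $j\geq u$. Finally, the sequences $e_k$ and $\max\{m-k,0\}$ are
both non-increasing and each varies by at most $M$, so $|e_k'-e_\ell'|\leq M$ for all
$k,\ell$. As also $e_k'\leq a+M$, we get $e_k'\leq u+M$. Thus $a_j'=0$ for $j\geq u+M$.
\end{proof}

Statements of the following kind were derived from the ordinary reduction in \cite{DJ,DST}.

\begin{corollary}
Let $m_1\geq\dots\geq m_r\geq1$. If $L=\sys_d(m_1,\dots,m_r)$ has $\edim L\geq m_1^2$, then
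$L$ is non-special.
\end{corollary}

\begin{proof}
Put $M=m_1$ and apply $\rho_{m_r},\dots,\rho_{m_1}$, in this order, to $(\overline{d+1})$.
Before each reduction the diagram has at least $\edim L+1+\binom{M+1}{2}>M(3M+1)/2$ points.
By Theorem \ref{steps} the last diagram has exactly $\edim L+1$ points, and Theorem
\ref{general} gives $\dim L\leq\edim L$.
\end{proof}

\begin{remark}
Fix $M$ and $c\geq M(3M+1)/2$. Given a system with multiplicities at most $M$ and
$\binom{d+2}{2}>c$, reduce it as long as the diagram has more than $c$ points. If the base
points run out, the system is non-special. Otherwise we reach a system of the same expected
dimension on one of the finitely many diagrams $D$ with at most $M$ steps and
$c-\binom{M+1}{2}<\#D\leq c$. Checking the systems on a finite set of diagrams, together
with those of low degree, is the part of \cite{DJ} done by computer.
\end{remark}

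\end{document}
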